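# The enumeration of 4-connected planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generating function of rooted 4-connected planar maps, counted by vertices and edges, and prove that it is algebraic. We deduce the form of the asymptotic number of these maps and of labelled 4-connected planar graphs. The proof extends Bernardi's treatment of degree constraints to a connectivity constraint, with faces of arbitrary degree.

## 1. Introduction

A planar map is rooted by marking an oriented edge, or equivalently a corner. It is *4-connected* if it is simple, has at least five vertices, and stays connected when at most three vertices are deleted. Let $c_{n,m}$ be the number of rooted 4-connected planar maps with $n$ vertices and $m$ edges, and put
$$C(t,h)=\sum c_{n,m}t^nh^m=t^6h^{12}+3t^7h^{15}+4t^8h^{16}+\cdots.$$

### Previous work

Tutte [19] counted connected, 2-connected and 3-connected planar maps in 1963. Mullin and Schellenberg [11] refined the 3-connected count to two variables.

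Higher connectivity has been handled for triangulations. Tutte [18] counted the 4-connected ones, and Gao, Wanless and Wormald [9] the 5-connected ones. Fusy [8] recently gave a bijective approach to the latter. Bernardi [2] counted non-separable triangulations whose vertices away from the root edge have degree at least 3, 4 or 5.

Noy, Requilé and Rué [14, §1] list the enumeration of general 4-connected planar maps as open. Exhaustive generation has given the numbers of unlabelled 4-connected planar graphs up to 22 vertices [15]. To my knowledge, neither a generating function nor the form of the asymptotics was known.

### Results

Let $M,X$ be noncommuting letters, and write $1$ for the empty word. Given nine parameters $p=(p_{ij})_{1\le i+j\le3}$, set
$$\begin{aligned}
K&=p_{10}+p_{20}M+p_{11}X+p_{30}M^2+p_{21}(MX+XM)+p_{12}X^2,\\
J&=p_{01}+p_{11}M+p_{02}X+p_{21}M^2+p_{12}(MX+XM)+p_{03}X^2.
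\end{aligned}\tag{1}$$
Let $p^0$ have $p_{10}=p_{02}=1$ and all other entries zero. Define a linear functional $\Phi=\Phi_p$ by $\Phi(1)=1$ and, for all words $w$,
$$\Phi(MKw)=t\,\Phi(w)+\sum_{w=w_1Mw_2}\Phi(w_1)\Phi(Mw_2),\tag{2}$$
$$\Phi(Jw)=\sum_{w=w_1Xw_2}\Phi(w_1)\Phi(w_2).\tag{3}$$
These recurrences determine each $\Phi(w)$ uniquely as a power series in $p-p^0$, by induction on the degree and then on the length of the word.

Throughout, $h=s^2$ and $H=1+h$.

**Theorem 1.** *There is a unique $p\in p^0+s\,\mathbb Q(t)[[s]]^9$ such that*
$$\begin{array}{lll}
\Phi(M)=t,&\Phi(M^2)=t+t^2H,&\Phi(M^3)=t+3t^2H+t^3H^3,\\
\Phi(X)=0,&\Phi(MX)=ts,&\Phi(M^2X)=ts(1+2tH),\\
\Phi(X^2)=1,&\Phi(MX^2)=tH,&\Phi(X^3)=0.
\end{array}\tag{4}$$
*For this $p$,*
$$C=th+\frac{t^2h^4}{H}+t^2h\,p_{20}+ts\,p_{11}+2t^2h(1+tH^2)\,p_{30}+ts(1+2t+6th)\,p_{21}+2th\,p_{12}.\tag{5}$$
*The nine series $p_{ij}$ are algebraic. Hence $C(t,h)$ is algebraic over $\mathbb Q(t,h)$.*

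**Theorem 2.** *Let $a_n$ be the number of rooted 4-connected planar maps of size $n$, where size means either the number of edges or the number of vertices. In each case $(a_n)$ is P-recursive and*
$$a_n\sim\kappa\,n^{\theta}\rho^{-n},$$
*with $\kappa>0$, $\theta$ rational and $\rho$ algebraic. With the $\theta,\rho$ of the vertex count, the number of labelled 4-connected planar graphs on $n$ vertices is asymptotic to $\kappa' n^{\theta-1}\rho^{-n}n!$ for some $\kappa'>0$.*

I do not compute the minimal polynomial of $C$ or the values of these constants. In particular, the expected value $\theta=-5/2$ is not proved here.

### Method

Bernardi's idea [2] is to impose the constraint only on internal vertices, delete the root edge, and close the resulting equations using finitely many classes that record small degrees near the root. We do the same for 4-connectivity. An obstruction to reinserting the root edge can now be arbitrarily large. The cutting lemma of §3 shows that all obstructions together act as a quadratic polynomial in two kinds of boundary point, $M$ and $X$.

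Several other ideas are borrowed. Cutting along outermost separators is classical [4, 9, 18], and separators mixing vertices and edges appear in [5]. Equations (2) and (3) are Schwinger–Dyson equations of a two-matrix model [10], and eliminating words between such equations is as in [6]. The commutator criterion in §4 comes from [20].

## 2. Networks

Let $w$ be a word. Put one *point* on a circle for each letter of $w$, in counterclockwise order. A *drawing of type $w$* is a finite simple graph embedded in the disc, up to isotopy, whose *nodes* are these points and some interior *vertices*. Each point is incident with exactly one *link*.

The link at an $M$-point must end at a vertex, and is called a *tether*. All other links are *edges*. A vertex may have several tethers, and is *free* if it has none. Its *degree* counts edges only.

For a set $B$ of nodes, $\Gamma(B)$ is the set of nodes outside $B$ that are linked to $B$. A drawing is a *network* if

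**(N)** $\ |\Gamma(B)|\ge4$ for every nonempty set $B$ of free vertices.

The weight of a drawing is $\prod_v t s^{\deg v}$, the product being over its vertices. Thus an edge between two vertices has weight $h$. Let $\varphi(w)\in\mathbb Z[t][[s]]$ be the generating function of networks of type $w$, and extend $\varphi$ linearly. It is invariant under rotation of words and under reversal $w\mapsto\bar w$.

Suppose two consecutive $M$-points have distinct vertices. By (N), an edge between these vertices can only run alongside the two tethers and the circle. Such an edge can be added or deleted freely.

If $|w|\le3$, then (N) forbids free vertices. Listing the few remaining drawings shows that **$\varphi$ takes the values (4)**.

**Lemma 3.** *Suppose a point of a network is linked to a vertex $v$. Changing its letter from $X$ to $M$ always gives a network. Changing it from $M$ to $X$ gives a network if and only if $v$ has another tether or has degree at least 3.*

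*Proof.* The only issue is (N) for sets $B\ni v$ when $v$ becomes free. For $B=\{v\}$ this is the degree condition. For larger $B$, removing $v$ from $B$ loses the point as a neighbour and gains at most $v$. So $|\Gamma(B)|\ge|\Gamma(B\setminus\{v\})|\ge4$. ∎

Let $\varphi_0$ be $\varphi$ at $s=0$.

**Lemma 4.** *For every $r$, the matrices $(\varphi_0(\alpha\bar\beta))$ and $(\varphi_0(M\alpha\bar\beta))$, indexed by words of length at most $r$, are invertible over $\mathbb Q(t)$.*

*Proof.* The functional $\varphi_0$ counts noncrossing partitions into pairs of $X$'s and blocks of $M$'s, each $M$-block having weight $t$. This is the joint law of a standard semicircular variable $X$ and a free Poisson variable $M$ of rate $t$, freely independent [12].

Take $t>1$ real. Both laws have infinite support, so alternating products of their orthogonal polynomials form an orthogonal basis with positive norms. Moreover $M\ge(\sqrt t-1)^2>0$. Both matrices are therefore positive definite. ∎

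An *atom* is a drawing of type $MMM$ with three distinct, pairwise nonadjacent tethered vertices, called *terminals*, and at least two free vertices, in which (N) holds for every $B$ except the set of all free vertices.

Every terminal of an atom has degree at least 2. Otherwise, remove its neighbour (or any vertex, if it has none) from the set of free vertices. The resulting set violates (N).

## 3. The cutting lemma

Fix $\mu\in\{1,M\}$. For a word $\alpha$ of length at most 2 and any word $w$, a *strip of shape $(\alpha|w)$* is a network of type $\mu\alpha w$. If $\mu=M$, let $u$ be the vertex tethered to $\mu$. If $\mu=1$, ignore all mention of $u$.

When $\mu=M$, we also allow $\alpha$ or $w$ to be the symbol $*$. It stands for one $M$-point whose vertex, called *starred*, has no other tether, has degree at least 3, and is not adjacent to $u$. If $w=*$, its starred vertex is denoted by $v$. As an exception, strips of shape $(*|*)$ are required to be atoms instead of networks.

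**(F)** If $\alpha$ is a word, a strip of shape $(\alpha|*)$ has a free vertex, because $\deg v\ge3$. By (N), it follows that $|\alpha|=2$, that all tethered vertices are distinct, and that each $X$-point is linked to a free vertex.

Let $\Sigma$ consist of the points of $\alpha$, together with its starred vertex if $\alpha=*$. A *side* is a set $S$ obtained from $\Sigma$ by adding vertices that are not tethered to $\mu$ or $w$. If $w=*$, we also require $v\notin\Gamma(S)$. Note that $\Sigma$ is always a side. Put
$$Z(S)=\Gamma(S)\setminus\{u\}.$$
The *rank* of a strip is the minimum of $|Z(S)|$ over its sides.

Sides are closed under union and intersection, and neighbourhood size is submodular:
$$|Z(S\cup S')|+|Z(S\cap S')|\le|Z(S)|+|Z(S')|.\tag{6}$$
Hence there is a unique largest minimizing side.

If $\alpha$ is a word, the rank is at most $|\alpha|$. The strip is then called *irreducible* if its rank equals $|\alpha|$ and $\Sigma$ is its only minimizing side. Let $I(\alpha|w)$ be the generating function of irreducible strips.

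**Lemma 5.** *There are series $T(\alpha,\beta)\in\mathbb Z[t][[s]]$, independent of $w$, such that the strips of shape $(\alpha|w)$ and rank at most 2 have generating function*
$$\sum_{|\beta|\le2}T(\alpha,\beta)\,I(\beta|w),$$
*where $\beta$ ranges over words. The $7\times7$ matrix obtained by restricting $\alpha$ to words is invertible over $\mathbb Z[t][[s]]$.*

*Proof.* **Step 1: cutting.** Let $N$ be a strip of rank $k\le2$. Let $S$ be its largest minimizing side, and put $Z=Z(S)$. Then:

- **(P1)** Every nonempty set of free vertices in $S$ has at least four neighbours.
- **(P2)** $|Z(S')|\ge k$ whenever $\Sigma\subseteq S'\subseteq S$.
- **(P3)** No nonempty set $D$ of vertices outside $S$, none tethered to $\mu$ or $w$, has $\Gamma(D)\subseteq S\cup Z\cup\{u\}$.

Property (P1) also holds for atoms, since $S$ omits the neighbours of $v$. For (P3), the set $S\cup D$ would be a larger minimizing side.

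By (P1), every component of $S$ meets $\Sigma$. By (P3), every component of $N-S$ contains a point. Thus $S$ and $N-S$ each become connected when the arcs between their own consecutive points are added. By planar duality, a simple arc $\gamma$ across the disc separates them and crosses exactly the links leaving $S$, once each. (If either set is empty, take $\gamma$ next to the circle.)

Group these links into *bundles* according to their end in $Z\cup\{u\}$. By (P3), there is no vertex in the region enclosed by $\gamma$ and two links of one bundle. Likewise, there is none in the region enclosed by $\gamma$, a link of the bundle of $u$, the tether of $\mu$, and the circle between $\mu$ and $\alpha$. So each bundle is consecutive along $\gamma$ and around its node, and the bundle of $u$ lies next to the tether of $\mu$.

The *piece* of $N$ is the part of the drawing on the $S$ side of $\gamma$, with its division into bundles. The *remainder* $R$ is obtained from the other part as follows:

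- Delete the bundle of $u$.
- If the bundle of $z\in Z$ is a single edge, end that edge at a new $X$-point.
- Replace every other bundle by one tether to a new $M$-point.

The new points spell a word $\beta$ of length $k$.

A set of free vertices of $R$ is free in $N$, and has at least as many neighbours in $R$ as in $N$. So $R$ satisfies (N). For shape $(*|*)$ we use here that $S$ contains a free vertex, which holds because the starred vertex in $\Sigma$ has degree greater than $k$.

The sides of $R$ correspond to the sides of $N$ containing $S$, with the same sets $Z(\cdot)$. Hence $R$ is an irreducible strip of shape $(\beta|w)$.

The ratio of the weights of $N$ and $R$ is a monomial depending only on the piece. Call it the weight of the piece. Define $T(\alpha,\beta)$ as the total weight of the pieces from $\alpha$ to $\beta$ that occur for at least one $w$. Properties (P1) and (P2) depend only on the piece.

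**Step 2: gluing.** Take any such piece and any irreducible strip $R$ of shape $(\beta|w)$, and reverse the construction. The points of $\beta$ have distinct neighbours in $R$, none equal to $u$ or to a starred vertex. We therefore obtain a simple drawing $N$ that satisfies the conditions on starred vertices. In it, $S$ is a side and $Z=Z(S)$ has size $k$.

For any side $S'$, (6) and (P2) give $|Z(S')|\ge|Z(S\cup S')|$. Since $R$ is irreducible, this is at least $k$, and exceeds $k$ unless $S'\subseteq S$. So $S$ is the largest minimizing side. Cutting and gluing are thus mutually inverse, provided $N$ satisfies (N), with the permitted exception for shape $(*|*)$.

**Step 3: checking (N).** Suppose $B$ is a nonempty set of free vertices of $N$ with $|\Gamma(B)|\le3$. Put
$$j=|B\cap Z|,\qquad e=|\Gamma(B)\setminus(S\cup Z\cup\{u\})|.$$
There are three cases.

(i) $B$ meets $S$. Then $4\le|\Gamma(B\cap S)|\le|\Gamma(B)|-e+j$, so $e<j$.

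(ii) $B$ misses $S$ and contains a vertex whose bundle has at least two edges. Then two nodes of $\Gamma(B)$ lie in $S$, so $e\le1\le j$.

(iii) Otherwise $B$ is free in $R$, where it has at least four neighbours. This forces $j=2$, with both bundles being single edges from the same node $d\in S$. So $e\le2=j$.

In every case $j\ge1$ and $|Z(S\cup B)|=k-j+e\le k$. By Step 2, $S\cup B$ cannot be a side. This is a contradiction unless $w=*$ and $v\in\Gamma(B)$. In that remaining situation, $k=2$ by (F), and $e\in\{1,2\}$.

*Suppose $e=2$.* We are in case (iii). Since $Z(S\setminus\{d\})\subseteq\{d\}$, (P2) forces $d\in\Sigma$. As $d$ has at least two links, it is a starred vertex. By (P1), $S$ has no free vertex. Then $\deg d=2$, a contradiction.

*Suppose $e=1$.* Let $V$ be the set of vertices of $R$ outside $Z\cup\{u,v\}$. They are free, and $V\ne\emptyset$ because $\deg v\ge3$. Hence $\Gamma(V)=Z\cup\{u,v\}$. The set $V\setminus B$ has all its neighbours in $(Z\setminus B)\cup\{u,v\}$, so it is empty. Therefore
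$$V\subseteq B,\qquad u,v\in\Gamma(B),\qquad Z\subseteq B\cup\Gamma(B).$$
Besides $u$ and $v$, the set $\Gamma(B)$ has at most one node $d$. Put $S'=S\setminus(B\cup\Gamma(B))$. Then $Z(S')\subseteq\{d\}$, so by (P2) the node $d$ exists and lies in $\Sigma$.

If $d$ were a point, $S'\cup\{d\}$ would violate (P2). So $d$ is a starred vertex, and the shape is $(*|*)$. By (P1), $S'$ has no free vertex. Thus $B$ is the set of all free vertices, which is the permitted exception.

**Step 4: invertibility.** Let $\alpha$ be a word. Then $T(\alpha,\beta)=0$ for $|\beta|>|\alpha|$. Suppose $|\beta|=|\alpha|$ and the weight of a piece has no factor $s$. Any vertex of $S$ would have degree 0 and be tethered to $\alpha$, making the rank less than $|\alpha|$. So $S=\Sigma$ and $\beta=\alpha$. This trivial piece occurs for $w=M^{|\alpha|}$ and has weight 1. The matrix is therefore unitriangular modulo $s$. ∎

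Inverting the matrix gives polynomials $\pi^\mu_\beta$ in $M,X$, of degree at most 2, such that
$$I(\beta|w)=\varphi(\mu\,\pi^\mu_\beta\,w)\quad\text{for every word }w.$$
For $\mu=M$, put $L=\sum_\beta T(*,\beta)\pi^M_\beta$. Then, for every word $w$,
$$\varphi(MLw)\ \text{ counts the strips of shape }(*|w)\text{ and rank at most }2.\tag{7}$$

## 4. Root deletion

**Proposition 6.** *We have $\varphi=\Phi_p$ for some $p\in p^0+s\,\mathbb Z[t][[s]]^9$. Moreover $K=K_0+hL$, where*
$$K_0=1+\frac hH-th^2(1-h)+\frac{h^2}{H}M-s(1+th^2)X.$$

*Proof.* **Small degrees.** For $d=0,1,2$, consider networks of type $Mw$ in which the vertex of the first point has one tether and degree $d$. We claim that they are counted by $\varphi(D_dw)$, where
$$D_0=t,\qquad D_1=tsX,\qquad D_2=th\,\pi^1_{XX}.$$
Delete the vertex and its tether, and end its edges at $d$ new $X$-points. For $d\le1$ this is a bijection onto all networks of type $X^dw$.

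For $d=2$, the two points can be merged back exactly when two conditions hold. They must have two distinct neighbours other than themselves, and no set of free vertices with exactly four neighbours may be adjacent to both. By (N), this is irreducibility for $\mu=1$. The claim follows.

**A first point of type $X$.** Its edge ends either at another $X$-point, splitting the disc, or at a vertex. By Lemma 3, the second case contributes $s\,\varphi((M-D_0-D_1-D_2)w)$. So $\varphi$ satisfies (3) with
$$J=X-s(M-D_0-D_1-D_2).$$

**A first point of type $M$.** Let $u$ be its vertex. Consider the next link around $u$ after this tether, on the side facing the beginning of $w$.

- If $u$ has no other link, the contribution is $t\varphi(w)$.
- If the link is a tether, the contribution is the sum in (2).
- If it is an edge to an $X$-point, the contribution is $s\sum_{w=w_1Xw_2}\varphi(w_1)\varphi(Mw_2)$. By (3) applied to $wM$, this equals $s\,\varphi(MJw)$.
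- If it is an edge to a vertex $v$, delete it and tether $v$ to a new second point.

The last case gives a network of type $MMw$ whose first two vertices are distinct and nonadjacent. All such networks are counted by $\varphi(M(M-1)w)/H$.

The inverse operation violates (N) exactly when $v$ has no other tether and either $\deg v\le2$, or the network is a strip of shape $(*|w)$ and rank at most 2. The second kind of failure is counted by (7). The first kind is counted by $\varphi(M(D_0'+D_1'+D_2')w)$, where $D_0'=D_0$ and $D_d'=D_d-hD_{d-1}'$. The subtraction removes the networks containing the edge $uv$.

So $\varphi$ satisfies (2) with
$$K=1-sJ-h\Big(\frac{M-1}H-D_0'-D_1'-D_2'-L\Big)=K_0+hL.$$
Both $K$ and $J$ have degree at most 2, and $(K,J)\equiv(1,X)$ modulo $s$.

**The form (1).** By Lemma 4, a polynomial $q$ with $\varphi(qw)=0$ for all $w$ is zero. By (2),
$$\varphi(MKMw)=(t+1)\varphi(Mw)+\sum_{w=w_1Mw_2}\varphi(Mw_1)\varphi(Mw_2).$$
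The right side is unchanged when $w$ is reversed. Hence $M(K-\bar K)M=0$, so $K=\bar K$.

Now (2), its reversal and (3) give
$$\varphi\big((JX-XJ+KM-MK)w\big)=\sum_{w=w_1\ell w_2}\big[\varphi(w_1\ell)\varphi(w_2)-\varphi(w_1)\varphi(\ell w_2)\big],$$
where $\ell$ runs over all letters of $w$. The sum telescopes to zero. Thus $JX-XJ+KM-MK=0$.

Extracting the coefficients of $MX$, $MMX$, $MXX$ and $XXM$ gives
$$[M]J=[X]K,\qquad [MM]J=[MX]K,\qquad [MX]J=[XM]J=[XX]K.$$
Together with $K=\bar K$, this is the form (1). Since the solution of (2) and (3) is unique, $\varphi=\Phi_p$. ∎

## 5. From networks to maps

We prove (5) for the $p$ of Proposition 6. In this section $\mu=M$. Note that $L=\bar L$.

For $i=0,1,2$, let $A_i$ count the atoms in which $i$ specified terminals have degree exactly 2, with no condition on the others.

**Lemma 7.** *For $|\beta|\le2$ we have $I(\beta|*)=I(\beta|L)$, where $I$ is extended linearly in its second argument. The strips of shape $(*|*)$ and rank at most 2 are counted by $\varphi(ML^2)$. Also $\varphi(M\alpha L)=0$ for words $\alpha$ of length at most 1.*

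*Proof.* For $|\alpha|\le2$, every strip of shape $(*|\bar\alpha)$ has rank at most 2, as its largest side shows. By (7) and reflection, $\varphi(M\alpha L)$ counts all strips of shape $(\alpha|*)$. The last assertion now follows from (F).

Lemma 5 gives
$$\sum_\beta T(\alpha,\beta)I(\beta|*)=\varphi(M\alpha L)=\sum_\beta T(\alpha,\beta)I(\beta|L).$$
Inverting $T$ proves the first assertion. The second follows from $\sum_\beta T(*,\beta)I(\beta|L)=\varphi(ML^2)$. ∎

**Lemma 8.** $A_0=t^3p_{30}$, $\ sA_1=-t^2p_{21}$ *and* $hA_2=tp_{12}$.

*Proof.* Take a strip of shape $(MM|*)$, with tethered vertices $u,a,b,v$ in order. A component of the free vertices is adjacent to all four, so there is no edge $ub$. Delete the optional edges $ua$ and $ab$, add the edge $uv$ along the circle, and remove the tether of $v$.

The result is an atom if and only if the strip is irreducible. Indeed, only free sets $B\ni v$ need checking, and these have $u$ as a neighbour.

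- If $|\Gamma(B)|\le3$, then $\Sigma$ and the vertices outside $B\cup\Gamma(B)$ form a side $S$ with $Z(S)\subseteq\Gamma(B)\setminus\{u\}$. Irreducibility forces $S=\Sigma$, so $B$ consists of all free vertices.
- If $S$ is a side with $|Z(S)|\le2$, the vertices outside $S\cup Z(S)\cup\{u\}$ form a free set $B\ni v$ with $\Gamma(B)\subseteq Z(S)\cup\{u\}$. In an atom, $B$ must consist of all free vertices. Then $Z(S)=\{a,b\}$ and $S=\Sigma$.

The construction is reversed by deleting the edge of $u$ next to its tether on the side of $b$, and tethering its other end $v$. In an atom this vertex has degree at least 4, so it becomes starred. Hence $hI(MM|*)=H^2A_0$.

By Lemma 3, the point of $a$ or $b$ can be changed to $X$ exactly when that vertex has degree at least 3 in the strip. This does not affect irreducibility. Allowing for the optional edges gives the left equalities in
$$\begin{aligned}
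H^2A_0&=hI(MM|*)=t^3H^2p_{30},\\
s(H^2A_0-A_1)&=hI(XM|*)=t^3sH^2p_{30}+t^2p_{21},\\
h\big(H^2A_0-(1+H)A_1+A_2\big)&=hI(XX|*)=t^3hH^2p_{30}+t^2s(1+H)p_{21}+tp_{12}.
\end{aligned}$$

For the right equalities, use $hI(\beta|*)=I(\beta|K-K_0)$. In an irreducible strip with $|\beta|=2$ and $|w|\le2$, the largest side must be $\Sigma$. So $|w|=2$, and the points of $\beta$ are linked directly to the two nodes supplied by $w$. This gives the following values of $I(\beta|w)$.

| $\beta\backslash w$ | $MM$ | $MX$ | $XM$ | $XX$ |
|---|---|---|---|---|
| $MM$ | $t^3H^2$ | $0$ | $0$ | $0$ |
| $XM$ | $t^3sH^2$ | $t^2$ | $0$ | $0$ |
| $XX$ | $t^3hH^2$ | $t^2s$ | $t^2sH$ | $t$ |

Solving the three equations proves the lemma. ∎

**Proof of (5).** Take a 4-connected map whose root corner lies at $u$, between the edges $ua$ and $ub$. If $ab$ is an edge, then $uab$ is the root face, since there is no separating triangle. Tether $u,a,b$ to a circle in the root face and delete the edges among them. By 4-connectivity, the result is an atom.

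Conversely, add the path $aub$ or the triangle $uab$ to an atom. If deleting at most three vertices disconnects the result, then every component contains a terminal, by the definition of an atom. So adding the triangle always gives a 4-connected map.

Adding the path fails exactly when $u$ and at most two other vertices separate $a$ from $b$. This means that $a$ or $b$ has degree 2 in the atom, or that the atom is a strip of shape $(*|*)$ and rank at most 2. Therefore
$$C=h^3A_0+h^2(A_0-2A_1+A_2)-h^2\varphi(ML^2).\tag{8}$$

By the last assertion of Lemma 7,
$$-h^2\varphi(ML^2)=\varphi\big(M(1-K)(K-K_0)\big).$$
By (2) and (4), the values of $\varphi(M(1-K)w)$ for $w=1,\ M,\ X,\ M^2,\ MX+XM,\ X^2$ are
$$0,\quad t^2h,\quad ts,\quad 2t^2h+t^3H(H^2-1),\quad ts(1+2t+4th),\quad th.$$
Substituting these values and Lemma 8 into (8) gives (5). ∎

## 6. Algebraicity

Algebraic power series over a field of characteristic zero are closed under ring operations, differentiation, coefficient extraction, composition and the implicit function theorem. We also use the following result; see [13] for its role in catalytic equations.

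**Nested approximation** (Popescu [16]; see [17, §5]). *Suppose a finite polynomial system over $\mathbb K[x_1,\dots,x_n]$ has a formal power series solution whose $i$th unknown depends only on $x_1,\dots,x_{r_i}$. Then it has an algebraic power series solution with the same restrictions.*

In particular, if the restricted solution is unique, it is algebraic.

**Proposition 9.** *With $p-p^0$ indeterminate, $\Phi_p(w)$ is algebraic over $\mathbb Q(t,p)$ for $|w|\le3$.*

*Proof.* **Step 1: symmetry.** Consider plane multigraphs in the disc with boundary points of degree one spelling $w$, vertices of weight $t$, and extra nodes of degree 1, 2 or 3. An $M$-link joins a vertex to an $M$-point or to an extra node. An $X$-link has each end at an $X$-point or an extra node. Every component must reach the circle. An extra node with $i$ ends of type $M$ and $j$ of type $X$ has weight $p^0_{ij}-p_{ij}$.

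Examine the link of a first $X$-point, or the next link around the vertex of a first $M$-point. If it leads to an extra node, delete the link and that node, and turn the node's other ends into boundary points. The remaining cases split the disc as in §4. This gives (2) and (3), so these diagrams are counted by $\Phi_p$. Hence $\Phi_p$ is invariant under rotation and reversal.

**Step 2: reduction to five parameters.** The polynomials $K,J$ are the symmetrized partial derivatives of a general commutative cubic $P(M,X)$. Put $M'=\lambda M$ and $X'=\xi X+\eta M+\zeta$. Suppose $\Phi$ satisfies (2) and (3) in $M',X'$, with polynomials $K',J'$.

The sums in (2) and (3) are obtained by applying $\Phi\otimes\Phi$ to derivations, so the chain rule applies. In the letters $M,X$, the sum in (3) is multiplied by $\xi$. The sum in (2) acquires the extra term
$$\eta\sum_{w=w_1X'w_2}\Phi(w_1)\Phi(Mw_2)=\eta\,\Phi(MJ'w).$$
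So (2) and (3) hold with $K=\lambda K'+\eta J'$ and $J=\xi J'$. This is the same change of variables in $P$.

For generic $P$, such a change removes the terms $MX^2$ and $X$ and normalizes two coefficients. It leaves
$$K=1+k_1M+k_2M^2-aX-b(MX+XM),\qquad J=X+gX^2-f(M),\tag{9}$$
where $f(M)=aM+bM^2$. Thus the polynomial map
$$\Psi:(a,b,k_1,k_2,g,\lambda-1,\xi-1,\eta,\zeta)\longmapsto p-p^0$$
fixes the origin and is dominant. Its Jacobian determinant is therefore a nonzero polynomial.

Composition with $\Psi$ is injective on power series. Indeed, by the chain rule its kernel is closed under differentiation, and it contains no series with nonzero constant term. It follows that a series is algebraic whenever its composition with $\Psi$ is. So it suffices to treat (9).

**Step 3: a finite catalytic system.** Put
$$F_w(y)=\sum_{n\ge0}\Phi(wM^n)y^n,\qquad \Delta U=\frac{U(y)-U(0)}y.$$
Then $\Delta F_w=F_{Mw}=F_{wM}$. Abbreviate
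$$F=F_1,\quad E=F_X,\quad G_j=F_{XM^jX},\quad W_j=F_{XXM^jX},\quad m_j=[y^j]F,\quad\nu=\Phi(X).$$
Define the operator
$$\mathcal LU=(\Delta+k_1\Delta^2+k_2\Delta^3)U-(t-1+F)U.$$
Applying (2) to $wM^n$ and summing over $n$ gives
$$\mathcal LF_w=(a+b\Delta)\Delta F_{Xw}+b\Delta F_{XMw}+\sum_{w=w_1Mw_2}\Phi(w_1)\Delta F_{w_2}.\tag{10}$$
For $w=1$ and $w=M^jX$, this reads
$$\mathcal LF=(a+2b\Delta)\Delta E,\tag{11}$$
$$\mathcal L\Delta^jE=(a+b\Delta)\Delta G_j+b\Delta G_{j+1}+\sum_{i<j}m_i\Delta^{j-i}E\qquad(j=0,1,2).\tag{12}$$
Applying (3) to $M^n$ and $M^jXM^n$ gives
$$gG_0=f(\Delta)F-E,\qquad gW_j=f(\Delta)\Delta^jE-G_j+m_jF\quad(j=1,2).\tag{13}$$
Applying (2) to $XM^nX$, and using rotation and reversal, gives
$$bF_{XMXMX}=G_1+k_1G_2+k_2G_3-aW_1-bW_2-tG_0-E(E-\nu).$$
Substituting this into (10) for $w=XMX$ closes the system:
$$(t-1+F)G_1=\Delta\big[tG_0+E(E-2\nu)+k_1(\Delta G_1-G_2)+k_2(\Delta^2G_1-G_3)+b(W_2-\Delta W_1)\big].\tag{14}$$
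The initial conditions are
$$F(0)=1,\qquad E(0)=\nu,\qquad G_j(0)=[y^j]G_0\quad(j=2,3).\tag{15}$$

Substitute $(a,b,k_1,k_2)=g^2(a',b',k_1',k_2')$ and work over $\mathbb K=\mathbb Q(t,a',b',k_1',k_2')$. This substitution is injective, so it suffices to prove algebraicity over $\mathbb K(g)$. Rescale the unknowns by
$$\tilde G_0=gG_0,\quad\tilde G_1=gG_1,\quad\tilde G_2=g^2G_2,\quad\tilde G_3=g^2G_3,\quad\tilde W_1=g^2W_1,\quad\tilde W_2=g^3W_2.$$
After clearing powers of $g$, equations (11)–(14) reduce modulo $g$ to
$$\begin{aligned}
\Delta F&\equiv(t-1+F)F,\\
\Delta E&\equiv(t-1+F)E,\\
\tilde G_0&\equiv-E,\\
b'\Delta\tilde G_2&\equiv\mathcal L\Delta E-\Delta E,\\
b'\Delta\tilde G_3&\equiv\mathcal L\Delta^2E-\Delta^2E-m_1\Delta E-(a'+b'\Delta)\Delta\tilde G_2,\\
\tilde W_2&\equiv-\tilde G_2,\\
(t-1+F)\tilde G_1&\equiv\Delta(t\tilde G_0+b'\tilde W_2),\\
\tilde W_1&\equiv-\tilde G_1.
\end{aligned}$$

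Now regard $\nu$ as an indeterminate. With (15), these congruences determine the eight unknowns modulo $g$, in the order listed. The first two do so by induction on the degree in $y$, and $t-1+F$ is invertible. The same order determines the coefficients of each further power of $g$.

So the rescaled system has a unique solution in $\mathbb K[[g,\nu,y]]$. It becomes a finite polynomial system if each divided difference is encoded by $U=U(0)+y\,\Delta U$, with $U(0)$ an unknown independent of $y$. By nested approximation, the solution is algebraic.

By the same uniqueness argument, the series we want are its specialization at the true value $\nu_*=\Phi(X)\in g\mathbb K[[g]]$. It remains to show that $\nu_*$ is algebraic.

**Step 4: an equation for $\nu_*$.** We use the quadratic method (see [3]). For a polynomial $q$ in $M$, put $U_q(x)=\sum_n\Phi(X^nq)x^n$. Applying (3) to $X^nq$ gives
$$YU_q-U_{fq}=\Big(\frac1x+\frac g{x^2}\Big)\Phi(q)+\frac gx\Phi(Xq),\qquad Y=\frac1x+\frac g{x^2}-xU_1.\tag{16}$$

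Substitute $x=g/r$ with $r=-1-g^2(\omega-2)$. Then $Y/g=\omega-1+O(g)$. So we can choose $\omega\in\mathbb K[[z,g]]$ such that $Y=g(z-1)$. By linearity and continuity we may take
$$q=\big(z-1-f(M)/g\big)^{-1}\in\mathbb K[M][[z,g]].$$
Write $\mathsf A=\Phi(q)$ and $\mathsf B=\Phi(Xq)$. The left side of (16) is now $gU_1$. Multiplying by $x$ gives
$$r^2+r-g^2(z-1)=(1+r)\mathsf A+g\mathsf B.$$
Completing the square,
$$(2r+1-\mathsf A)^2=\mathsf D:=(1+\mathsf A)^2+4g\mathsf B+4g^2(z-1).$$
Modulo $g$, we have $2r+1-\mathsf A\equiv z/(1-z)$. This series therefore has a root $z_*\in g\mathbb K[[g]]$, and $\mathsf D=\partial_z\mathsf D=0$ at $z=z_*$.

Factor $q^{-1}=(z-1)(1-y_1M)(1-y_2M)$. Here $y_1,y_2$ are distinct algebraic series in $\sqrt g$ and $z$, over an algebraic extension of $\mathbb K$, without constant terms. Then
$$\mathsf A=\frac{y_1F(y_1)-y_2F(y_2)}{(z-1)(y_1-y_2)},$$
and $\mathsf B$ is the same expression in $E$. Using the solution of Step 3 with $\nu$ indeterminate, these formulas define an algebraic series $\mathsf D(z,\nu,g)\in\mathbb K[[z,\nu,g]]$.

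Modulo $g$, we have $\mathsf D\equiv z^2/(1-z)^2$. By the implicit function theorem, $\partial_z\mathsf D=0$ has a unique solution $z_0(\nu,g)$ without constant term. It is algebraic and divisible by $g$. At $z=z_0$ we have $1+\mathsf A=O(g)$ and $\mathsf B=-\nu+O(g)$. Hence
$$g^{-1}\mathsf D\big(z_0(\nu,g),\nu,g\big)=-4\nu+O(g).$$
This algebraic series vanishes at $\nu=\nu_*$, since $z_0(\nu_*,g)=z_*$. By the implicit function theorem again, $\nu_*$ is algebraic.

The coefficients of $F$, $E$ and $G_0$ are therefore algebraic. They give all $\Phi(w)$ with $|w|\le3$ except $\Phi(X^3)$, which follows from $\Phi(JX)=1$. ∎

**Proof of Theorem 1.** Consider the map from $p$ to the nine values in (4). We show that its Jacobian at $p^0$ is invertible. Note that $\Phi_{p^0}=\varphi_0$.

Suppose the nine values have zero derivative in some direction, and let $\dot K,\dot J$ be the corresponding variations of $K,J$. Differentiate (2) and (3) at $p^0$, for $|w|\le2$. Every derivative of $\Phi$ that appears is taken on a word of length at most 3, and so vanishes. What remains is
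$$\varphi_0(M\dot Kw)=\varphi_0(\dot Jw)=0\qquad(|w|\le2).$$
Lemma 4 gives $\dot K=\dot J=0$, as required.

The implicit function theorem now shows that (4) has a unique solution $p$. It is algebraic by Proposition 9. Since $\varphi$ takes the values (4), this solution is the $p$ of Proposition 6, for which (5) was proved in §5. ∎

## 7. Proof of Theorem 2

A 4-connected planar map with $n$ vertices and $m$ edges has $2n\le m\le3n$. So $C(1,x)$, $C(x,1)$ and all the series $((h\partial_h)^kC)(x,1)$ are well defined and algebraic. In particular, their coefficients are P-recursive.

Fix one notion of size, and let $\rho\in(0,1]$ be the radius of convergence. We show that $\rho$ is the only singularity of modulus $\rho$, using a pattern argument in the style of [1].

**Replacement.** Let $Q$ be a 4-cycle in a 4-connected map. Replace what lies on one side of $Q$ so that this side, together with $Q$, is a 4-connected map. The result is 4-connected. Indeed, after deleting at most three vertices, what remains of the new side and $Q$ is connected. Any further component would give a separation of the old map.

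**Cells.** A *band* is the ring of eight triangular faces between the two squares of a square antiprism. A *cell* is a 4-cycle with the following surroundings:

- On one side, a band joins it to a 4-cycle whose vertices all have degree at least 6.
- On the other side is one of four *fillings*: nothing, either diagonal, or one vertex of degree 4.

We only count cells whose cycle and filling avoid the root vertex.

The vertices of a cell and its filling form a component of the subgraph induced by the vertices of degree at most 5. So distinct cells are disjoint, and changing a filling preserves the set of cells. It also preserves 4-connectivity, by replacement. Therefore
$$C(t,h)=\sum_G t^{n(G)}h^{m(G)}(1+2h+th^4)^{c(G)},\tag{17}$$
where $G$ ranges over the maps whose cells are all empty, and $c(G)$ is the number of cells.

**Maps with few cells are rare.** Let $b_n$ count the maps of size $n$ with at most $\varepsilon n$ cells. In each map, call *sites* all faces of degree at least 4 and the members of a maximal family of disjoint pairs of adjacent triangular faces.

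Each unused face is adjacent to three distinct used faces. By planarity of the dual, at least a third of the faces are used. There are at least $n/2$ faces. So for large $n$ there are at least $n/13$ sites not incident with the root edge.

At each of these sites we can create a quadrangular face, adding a chord or deleting the common edge if necessary, and insert two concentric bands. By replacement, the result is 4-connected. For an absolute constant $A\ge1$, each insertion:

- creates a cell;
- increases the size and the number of cells by at most $A$;
- can be undone in at most $A$ ways once that cell is specified.

The bound on new cells holds because only four old vertices change degree, and one whose degree first reaches 6 had at most five neighbours.

Insert at $k=\lceil\varepsilon n\rceil$ sites in all possible ways. Each resulting map has at most $(A+1)k$ cells, so
$$b_n\binom{\lfloor n/13\rfloor}{k}\le(2^{A+1}A)^k\sum_{j\le n+Ak}a_j.$$
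For small fixed $\varepsilon>0$, this gives
$$\limsup b_n^{1/n}\le\rho^{-1}\big(13\,\varepsilon\,2^{A+1}A\rho^{-A}\big)^{\varepsilon}<\rho^{-1}.$$

**A unique dominant singularity.** Let $|x_0|=\rho$ with $x_0\ne\rho$. Split (17) according to whether $c(G)$ is at most $\varepsilon$ times the size of $G$. The first part converges absolutely in a disc of radius greater than $\rho$, by the bound on $b_n$.

In the second part, the filling polynomial is $1+2x+x^4$ or $3+x$. Its modulus at $x_0$ is strictly less than its value at $\rho$. Its exponent is at least $\varepsilon$ times the size. So near $x_0$ this part is dominated term by term by its value at some real $\rho'<\rho$. The series is thus analytic at $x_0$.

For the vertex count, both estimates persist for complex $h$ near 1, since $m(G)$ and $c(G)$ are $O(n(G))$. The same conclusion therefore holds for every $((h\partial_h)^kC)(x,1)$.

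An algebraic series over $\mathbb Q$ with nonnegative coefficients and a unique dominant singularity $\rho$ has coefficients asymptotic to $\kappa n^\theta\rho^{-n}$, with $\kappa>0$, $\theta\in\mathbb Q$ and $\rho$ algebraic [7, §VII.7]. This proves the assertion for maps.

**Labelled graphs.** For a uniform rooted 4-connected map with $n$ vertices, the ratio $m/n$ lies in $[2,3]$. By the above, each of its moments is asymptotic to a constant times a power of $n$. That power must be zero. So all moments converge, and $m/n$ converges in distribution. In particular, the mean of $n/m$ has a positive limit.

By Whitney's theorem, a 3-connected planar graph has exactly two embeddings in the oriented sphere. The number of labelled 4-connected planar graphs on $n$ vertices is therefore
$$n!\sum_m\frac{c_{n,m}}{4m}\sim\kappa' n^{\theta-1}\rho^{-n}n!.\qquad∎$$

## References

1. E. A. Bender, Z. Gao, L. B. Richmond, Submaps of maps I: general 0–1 laws, *J. Combin. Theory Ser. B* 55 (1992).
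2. O. Bernardi, On triangulations with high vertex degree, *Ann. Comb.* 12 (2008); arXiv preprint, 2006.
3. M. Bousquet-Mélou, A. Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, *J. Combin. Theory Ser. B* 96 (2006).
4. J. Bouttier, E. Guitter, On irreducible maps and slices, *Combin. Probab. Comput.* 23 (2014).
5. J. Carmesin, J. Kurkofka, Canonical decompositions of 3-connected graphs, arXiv:2304.00945.
6. S. M. Carroll, M. E. Ortiz, W. Taylor, The Ising model with a boundary magnetic field on a random surface, *Phys. Rev. Lett.* 77 (1996).
7. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
8. É. Fusy, A model of trees for 5-connected planar triangulations, arXiv:2510.24420.
9. Z. Gao, I. M. Wanless, N. C. Wormald, Counting 5-connected planar triangulations, *J. Graph Theory* 38 (2001).
10. A. Guionnet, É. Maurel-Segala, Combinatorial aspects of matrix models, *ALEA* 1 (2006).
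11. R. C. Mullin, P. J. Schellenberg, The enumeration of c-nets via quadrangulations, *J. Combin. Theory* 4 (1968).
12. A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
13. H. Notarantonio, S. Yurkevich, Effective algebraicity for solutions of systems of functional equations with one catalytic variable, arXiv:2211.07298.
14. M. Noy, C. Requilé, J. Rué, Enumeration of rooted 3-connected bipartite planar maps, arXiv:2202.13929.
15. *The On-Line Encyclopedia of Integer Sequences*, entry A007027.
16. D. Popescu, General Néron desingularization and approximation, *Nagoya Math. J.* 104 (1986).
17. G. Rond, Artin approximation, arXiv:1506.04717.
18. W. T. Tutte, A census of planar triangulations, *Canad. J. Math.* 14 (1962).
19. W. T. Tutte, A census of planar maps, *Canad. J. Math.* 15 (1963).
20. D. Voiculescu, A note on cyclic gradients, *Indiana Univ. Math. J.* 49 (2000).
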